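\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{example}[subsubsection]{Example}
\numberwithin{equation}{section}

\newcommand{\ssec}{\subsection}
\newcommand{\sssec}{\subsubsection}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ob}{\mathcal{O}_{\mathrm b}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Dmod}{\mathfrak{D}}
\newcommand{\HBM}{H^{\mathrm{BM}}}
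\newcommand{\pH}{{}^p\!H}
\newcommand{\pD}{{}^p\!D}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\Rin}{R_{\mathrm{in}}}
\newcommand{\Rout}{R_{\mathrm{out}}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Maps}{Maps}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{Affine lines and Borel-Moore homology vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma$ be a smooth affine curve and $Y$ a smooth affine variety in characteristic zero. We prove that the Borel-Moore homology of $\Maps(\Sigma,Y)$ vanishes if and only if $Y$ is $\A^1$-uniruled, and that this is also exactly when the dualizing sheaf of $\Maps(\Sigma,Y)$ is infinitely connective. For smooth targets, this answers a question of Beraldo. A relative version allows arbitrarily singular degenerate fibers, and it contains his vanishing theorems for reductive groups and for equations of low degree. The criterion fails for varieties with rational, log canonical singularities.
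\end{abstract}

\maketitle

\section{Introduction}

\ssec{Overview}

\sssec{}
We work over an algebraically closed field $k$ of characteristic zero. Curves are connected and varieties are integral. Fix a smooth affine curve $\Sigma$. For an affine scheme $Y$ of finite type, the mapping space
$$Y[\Sigma]:=\Maps(\Sigma,Y)$$
is an increasing union of closed affine subschemes of finite type. Its Borel-Moore homology $\HBM(Y[\Sigma])$ is the colimit of theirs.

The dualizing sheaf $\omega_\Y$ of an indscheme $\Y$ is \emph{infinitely connective} if it lies in $\Dmod(\Y)^{\le -n}$ for all $n$, where $\Dmod(\Y)$ is the DG category of D-modules. This is a local property. For $\Y=Y[\Sigma]$, it implies $\HBM(\Y)=0$.

\sssec{}
Beraldo \cite[Theorems B, D and E]{Be} established both properties in the following two cases:
\begin{itemize}
\item $Y=G$ is a non-abelian connected reductive group;
\item $Y\subseteq\A^N$ is cut out by equations whose degrees satisfy $\sum_i n_i<N$.
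\end{itemize}
The first case, for $\Sigma=\A^1$, is the geometric input for his theorem that $\omega_{\Bun_G}$ is anti-tempered. Its proof uses the big Bruhat cell and the affine Grassmannian. The second case rests on a count of equations.

In \cite[Section 1.5]{Be}, Beraldo asks which conditions on $Y$ make $\omega_{Y[\Sigma]}$ infinitely connective. The automorphic side of his work has since been taken much further, notably in \cite{FR}, but we know of no later progress on this question. We answer it completely for smooth $Y$. For singular $Y$, we answer it away from the maps that land in the singular locus.

\ssec{The main results}

\sssec{}\label{sssec:def}
Let $W\subseteq \A^N$ be a closed subvariety. A \emph{polynomial curve} in $W$ is a non-constant map $\ell:\A^1\to W$. Its degree is the largest degree of its coordinates. Given a morphism $\pi:W\to B$, call $\ell$ \emph{vertical} if $\pi\circ\ell$ is constant.

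We say that $W$ is \emph{$\A^1$-uniruled over $B$} if, for some $\delta$, the vertical polynomial curves of degree $\le\delta$ cover a dense subset of $W$. This does not depend on the embedding. When $B$ is a point, it is the usual notion of an $\A^1$-uniruled variety.

\begin{mainthm}\label{thm:A}
For a smooth affine variety $Y$ and a smooth affine curve $\Sigma$, the following are equivalent:
\begin{enumerate}
\item $\omega_{Y[\Sigma]}$ is infinitely connective;
\item $\HBM(Y[\Sigma])=0$;
\item the class $[Y]\in\HBM_{2\dim Y}(Y[\Sigma])$ of the constant maps is zero;
\item $Y$ is $\A^1$-uniruled;
\item the logarithmic Kodaira dimension $\overline\kappa(Y)$ equals $-\infty$.
\end{enumerate}
\end{mainthm}

Thus the answer is independent of $\Sigma$, and a single homology class is the only obstruction. A non-abelian reductive group is covered by the cosets of a root subgroup, so we recover the first of Beraldo's theorems. More generally, the conditions hold for every smooth affine variety with a non-trivial $\mathbb G_a$-action.

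\begin{rem}
The main point is the implication $(4)\Rightarrow(1)$. The hypothesis concerns only a general point of $Y$, whereas the conclusion concerns every map $\Sigma\to Y$. Moreover, the curves in (4) need not be defined over $k(\Sigma)$ along a given map. For comparison, Chen and Zhu \cite{CZ} construct integral points over function fields by assuming that suitable spaces of polynomial curves are rationally connected. We need no such assumption.

We claim no novelty for $(4)\Leftrightarrow(5)$. By \cite{BCHM,BDPP,Fu}, it reduces to a case of logarithmic bend-and-break, which was conjectured in \cite{KM} and is the subject of the recent preprint \cite{CT}. For affine varieties the method of Miyaoka and Mori \cite{MM} applies directly, and we include this short argument for completeness.
\end{rem}

\sssec{}
The implication $(4)\Rightarrow(1)$ is a special case of a relative statement that allows singularities.

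\begin{mainthm}\label{thm:B}
Let $\pi:W\to B$ be a morphism of affine varieties such that $W$ is $\A^1$-uniruled over $B$. For a closed sub-indscheme $\Z\subseteq B[\Sigma]$, set
$$\Y:=W[\Sigma]\times_{B[\Sigma]}\Z,$$
and let $\Y^\circ\subseteq\Y$ be the open locus of maps whose image meets the smooth locus of $W$. Then $\omega_{\Y^\circ}$ is infinitely connective.
\end{mainthm}

The map $\pi$ need not be flat. The proof is effective: Theorem \ref{thm:effective} gives a linear bound on the pole order at which a cohomology sheaf dies.

\begin{cor}\label{cor:main}
\begin{enumerate}
\item[(a)] An affine variety $Y$, with any singularities, is $\A^1$-uniruled if and only if the dualizing sheaf of $Y[\Sigma]-Y^\sing[\Sigma]$ is infinitely connective.
\item[(b)] In Theorem \ref{thm:B}, suppose that $W$ is smooth, and let $Y=\pi^{-1}(B')$ for a closed subscheme $B'\subseteq B$. Then $\omega_{Y[\Sigma]}$ is infinitely connective and $\HBM(Y[\Sigma])=0$.
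\item[(c)] Let $\mathcal W\to\Sigma$ be an affine morphism of finite type whose geometric generic fiber is a smooth $\A^1$-uniruled variety. Then its indscheme of sections has infinitely connective dualizing sheaf and zero Borel-Moore homology.
\end{enumerate}
\end{cor}

\begin{example}
Part (b) contains the second of Beraldo's theorems. Let $B$ be the space of tuples $F=(F_i)$ of polynomials on $\A^N$ with $\deg F_i\le n_i$, and let $W=\{(y,F): F(y)=0\}$. This is a vector bundle over $\A^N$, hence smooth. Given $(y,F)\in W$, the identity $F(y+tv)\equiv0$ imposes $\sum_i n_i$ equations on $[v]\in\PP^{N-1}$. If $\sum_i n_i<N$ they have a solution, so $W$ is $\A^1$-uniruled over $B$.
\end{example}

\begin{example}
The commuting scheme of a nonzero semisimple Lie algebra $\mathfrak g$ is cut out by $\dim\mathfrak g$ quadrics in $2\dim\mathfrak g$ variables, so these equations miss the inequality $\sum_i n_i<N$. Part (b) applies to it, because the bracket $\mathfrak g\times\mathfrak g\to\mathfrak g$ is constant on the lines $t\mapsto(x,y+tx)$.
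\end{example}

\sssec{}
One would like to remove the smoothness assumption from Theorem \ref{thm:A} altogether. This is impossible.

\begin{mainthm}\label{thm:C}
Let $Z\subseteq\PP^{N-1}$ be a smooth projective variety of positive dimension that is not uniruled, and let $Y\subseteq\A^N$ be the cone over $Z$. Then $Y$ is $\A^1$-uniruled, but $\HBM_{2\dim Z+1}(Y[\Sigma])\neq0$ for every $\Sigma$.
\end{mainthm}

For instance, the cone over a sufficiently ample embedding of an Enriques surface has an isolated singularity that is both rational and log canonical, see \cite[Section 3.1]{Ko}. We do not settle here whether $(4)\Rightarrow(1)$ holds for all varieties with log terminal singularities.

\ssec{The structure of the paper}

Section \ref{sec:prelim} fixes notation and collects the sheaf theory that we use. Section \ref{sec:puncture} contains the central construction. Theorems \ref{thm:B}, \ref{thm:A} and \ref{thm:C} are proved in Sections \ref{sec:B}, \ref{sec:A} and \ref{sec:C}, respectively.

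\ssec{The main techniques and ideas}

Given a closed subscheme $S\subset\Y$, we look for a larger one in which the cohomology sheaves of $\omega_S$ die. There are three ingredients.

\sssec{Dimension estimates and intersection cohomology}
If a manifold $M$ lies in an irreducible space $V$, then $\omega_M\to\omega_V$ factors through a complex in perverse degree $-\dim V$. This is a form of the lifting theorem of Barthel, Brasselet, Fieseler, Gabber and Kaup \cite{BBFGK}. We derive it from the decomposition theorem, following Weber \cite{We}. Since $\dim V$ can be estimated at a general point of $M$, we need polynomial curves only through general points.

\sssec{Adding a puncture}
The scheme $S$ is singular, so the above does not apply to it. We instead allow a pole at a new point $x\in\Sigma$, and take for $M\subset V$ finite dimensional models of regular and meromorphic discs around $x$. These are in the spirit of the slices of Grinberg--Kazhdan and Drinfeld \cite{GK,Dr}. We then glue the discs to the maps in $S$, much as one smooths a comb \cite{KMM}. The gluing is obstructed, but the number of obstructions exceeds $\dim M$ by at most a constant independent of the pole order at $x$. An estimate by the number of equations, as in \cite[Section 6.2]{Be}, then applies.

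\sssec{Sliding the puncture to infinity}
Finally, we let $x$ tend to a point at infinity of $\Sigma$. The exactness of nearby cycles carries the vanishing from $\Sigma-x$ back to $\Sigma$.

\section{Preliminaries and basic notations}\label{sec:prelim}

\ssec{Algebraic geometry}

\sssec{}
Let $X$ be the smooth compactification of $\Sigma$ and $g$ its genus. Let $D=X-\Sigma$ be the reduced divisor at infinity, of degree $h\ge1$. For a divisor $D'$ on $X$, we write $\Gamma(D'):=H^0(X,\cO(D'))$. For $Y\subseteq\A^N$ closed, let
$$Y[\Sigma]_e\subseteq\Gamma(eD)^N$$
be the closed subscheme of maps with values in $Y$. Then $Y[\Sigma]=\colim_e Y[\Sigma]_e$. Nilpotents play no role in what follows.

\sssec{}\label{sssec:family}
Suppose that $W$ is $\A^1$-uniruled over $B$, with $\delta$ as in Section \ref{sssec:def}. The vertical polynomial curves $\ell$ of degree $\le\delta$ with $\ell'(0)\ne0$ form a scheme of finite type. Evaluation at $0$ maps it dominantly to $W$, since we may translate the parameter of a curve. By spreading out a closed point of the generic fiber, we obtain a locally closed subvariety $P$ of this scheme such that evaluation $P\to W$ is \'etale. Its image is a dense open subset.

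\ssec{D-modules}

\sssec{}
Let $\Y=\colim_e\Y_e$ be a sequential colimit of schemes of finite type along closed embeddings. We use the t-structure on $\Dmod(\Y)$ of \cite[Section 4.3]{GR}, as does \cite{Be}. It is compatible with filtered colimits. Pushforwards along closed embeddings are t-exact, and we omit them from the notation. Thus $\omega_\Y=\colim_e\omega_{\Y_e}$ lies in $\Dmod(\Y)^{\le0}$, and
\begin{equation}\label{eq:colim}
H^i(\omega_\Y)=\colim_e H^i(\omega_{\Y_e}).
\end{equation}

\begin{lem}\label{lem:formal}
\begin{enumerate}
\item[(a)] Suppose that for each $e$ there is $e'\ge e$ such that $H^i(\omega_{\Y_e})\to H^i(\omega_{\Y_{e'}})$ is zero for all $i$. Then $\omega_\Y$ is infinitely connective.
\item[(b)] If the $\Y_e$ are affine and $\omega_\Y$ is infinitely connective, then $\HBM(\Y)=0$.
\item[(c)] Suppose that $T$ is an irreducible component of $\Y_e$ for all large $e$. Then $[T]\neq0$ in $\HBM(\Y)$, and $\omega_\Y$ is not infinitely connective.
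\end{enumerate}
\end{lem}

\begin{proof}
In (a), the object $\omega_\Y$ is bounded above and has no cohomology by \eqref{eq:colim}. Part (b) is proved in \cite[Section 6.1]{Be}.

In (c), for each large $e$ some dense smooth open subset of $T$ is open in $\Y_e$. Restricting to it shows that $[T]\neq0$ in $\HBM(\Y_e)$, and that $H^{-\dim T}(\omega_T)\to H^{-\dim T}(\omega_{\Y_e})$ is nonzero. Both statements pass to the colimit, the second because its source has finite length.
\end{proof}

\sssec{Reduction to complex numbers}
The data in each of our theorems are defined over a countable algebraically closed subfield of $k$, which embeds in $\C$. The hypotheses and the conclusions are insensitive to extensions of algebraically closed fields; for infinite connectivity, use \eqref{eq:colim}. So we assume from now on that $k=\C$. The Riemann-Hilbert correspondence then identifies $\omega_S$, for $S$ of finite type, with the topological dualizing complex, and $H^i$ with perverse cohomology $\pH^i$.

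\ssec{Perverse sheaves}

\sssec{}\label{sssec:facts}
We use the following standard facts on constructible complexes on complex analytic spaces, see \cite[Sections 8.6 and 10.3]{KS}.
\begin{itemize}
\item[(P1)] The complex $\omega_S$ lies in $\pD^{[-\dim S,\,0]}$.
\item[(P2)] Exterior products and finite pushforwards are t-exact.
\item[(P3)] Let $i$ be the inclusion of the zero locus of a holomorphic function, and let $\psi$ and $\phi$ be its nearby and vanishing cycle functors. Then $\psi[-1]$ and $\phi[-1]$ are t-exact, and there is a functorial triangle $\psi[-2]\to i^!\to\phi[-1]$.
\item[(P4)] If $i$ is the inclusion of the zero locus of $r$ functions, then $i^!$ sends $\pD^{\le j}$ to $\pD^{\le j+r}$. This follows from (P3).
\end{itemize}
We also use the decomposition theorem in the following form \cite[Th\'eor\`eme 5.3.1]{Sa}: if $\sigma$ is a projective morphism from a complex manifold to an analytic subset of an open set in $\C^N$, then $\sigma_*\C$ is the direct sum of its shifted perverse cohomology sheaves. All our functors are derived.

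\begin{lem}[cf.\ \cite{BBFGK,We}]\label{lem:IC}
Let $V$ be an irreducible germ of a complex analytic space and $M\subseteq V$ a smooth closed subgerm. On small enough representatives, the trace map $\omega_M\to\omega_V$ factors through an object of $\pD^{\le-\dim V}(V)$.
\end{lem}

\begin{proof}
Choose representatives with $V$ irreducible and $M$ connected. By Hironaka's theorem, if they are small enough there is a projective resolution $\sigma:\widetilde V\to V$, and there is a connected manifold $\widetilde M$, projective over $\sigma^{-1}(M)$, such that $\rho:\widetilde M\to M$ is surjective.

Let $j=\dim\widetilde M-\dim M$, and let $\eta$ be the Chern class of a $\rho$-ample line bundle. As $M$ and $\widetilde M$ are smooth, we can form the composition
$$\omega_M=\C_M[2\dim M]\longrightarrow\rho_*\C_{\widetilde M}[2\dim M]\xrightarrow{\ \eta^j\ }\rho_*\omega_{\widetilde M}\longrightarrow\omega_M.$$
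It is multiplication by the degree of $\eta^j$ on a general fiber, which is nonzero. Hence $\omega_M\to\omega_V$ factors through $\rho_*\omega_{\widetilde M}\to\omega_V$, and therefore through the trace $\mathrm{tr}:\sigma_*\omega_{\widetilde V}\to\omega_V$.

Write $\sigma_*\omega_{\widetilde V}=\bigoplus_iK_i$, with $K_i$ in perverse degree $i$. By adjunction,
$$\bigoplus_i\mathrm{Hom}(K_i,\omega_V)=\mathrm{Hom}(\omega_{\widetilde V},\omega_{\widetilde V})=\C.$$
The map $\mathrm{tr}$ is generically an isomorphism, so it is nonzero on $K_{-\dim V}$. It therefore vanishes on all other summands.
\end{proof}

\section{Adding a puncture}\label{sec:puncture}

\ssec{The statement}

\sssec{}\label{sssec:setup}
Let $\pi:W\to B$, $\Z$ and $\Y$ be as in Theorem \ref{thm:B}. Choose closed embeddings $W\subseteq\C^N$ and $B\subseteq\C^{N'}$ such that $\pi$ is the restriction of a linear map. Let $d=\dim W\geq 1$, and let $\delta$ and $P$ be as in Section \ref{sssec:family}.

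Lift a finite set of generators of the module of derivations of $\cO(W)$ to polynomial vector fields on $\C^N$. These fields preserve the ideal of $W$, and they span its tangent space at each smooth point. Let $a\ge1$ bound their degrees.

\sssec{}
Fix $e\ge1$, and put $S:=\Y_e:=\Y\cap W[\Sigma]_e$ and $\Z_e:=\Z\cap B[\Sigma]_e$. Define
\begin{equation}\label{eq:constants}
c:=N(eh+1)+d\big((ae+1)h+2g\big),\qquad m:=\delta c,\qquad n:=am.
\end{equation}
For $x\in X$, consider the affine scheme
$$S_x:=\big\{F\in\Gamma(eD+mx)^N \ :\ F\text{ takes values in }W,\ \ \pi F\in\Z_e\big\}.$$
It contains $S$ as a closed subscheme. The goal of this section is the following result.

\begin{prop}\label{prop:puncture}
Let $f\in S$ and $x\in\Sigma$ be such that $f(x)$ is a smooth point of $W$. Then all the maps $\pH^i(\omega_S)\to\pH^i(\omega_{S_x})$ vanish in an analytic neighbourhood of $f$.
\end{prop}

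\ssec{Coordinates and flows}

\sssec{}
Choose an analytic open neighbourhood $U$ of $f(x)$ in the smooth locus of $W$, and a linear map $u:\C^N\to\C^d$ that restricts to an open embedding on $U$. We write $u^{-1}:u(U)\to U$ for the inverse. After shrinking $U$, some $d$ of our vector fields, say $\xi_1,\dots,\xi_d$, form a frame on $U$.

Choose a local coordinate $z$ centered at $x$, scaled so that $\{|z|\le2\}$ is a closed disc in $\Sigma$ which $f$ maps into $U$. Set
$$\Delta:=\{|z|<2\},\qquad X':=X-\{|z|\le1\},\qquad A:=\Delta\cap X'.$$
The matrix $J(z)$ with columns $u(\xi_i(f(z)))$ is holomorphic and invertible near $\overline\Delta$.

We denote by $\Ob(-)$ the Banach space of bounded holomorphic functions. Composition with a holomorphic map defines a holomorphic map between such spaces, near any function whose image is relatively compact in the domain of that map.

\sssec{}
For $y\in\C^N$ and $v\in\C^d$, let $\exp(v)y$ be the image of $y$ under the time-one flow of $\sum_iv_i\xi_i$. On the unit ball around $y$, this field is bounded by a constant times $|v|(1+|y|)^a$. Hence there are constants $\varepsilon,C_0>0$ such that $\exp(v)y$ is defined and holomorphic on the region $|v|(1+|y|)^a<\varepsilon$, and there
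\begin{equation}\label{eq:flow}
|\exp(v)y-y|\le C_0\,|v|\,(1+|y|)^a.
\end{equation}
These flows preserve $W$, including at its singular points, because the $\xi_i$ preserve its ideal. When $v$ and $y$ are functions, we apply the construction pointwise.

\ssec{The local model}

\sssec{}
Consider the spaces of Laurent polynomials
$$L:=\bigoplus_{-m\le j<n}\C^dz^j,\qquad L^+:=\bigoplus_{0\le j<n}\C^dz^j.$$
For $p$ in a small ball $\Omega\subset L$ around the origin, define
$$\gamma_p:=u^{-1}(uf+p):A\longrightarrow W\subseteq\C^N.$$
Let $M:=\Omega\cap L^+$. We take $\Omega$ so small that, for $p\in M$, the same formula defines a map $\overline\Delta\to U$.

Let $V'\subseteq\Omega$ be the set of those $p$ for which both $z^m\gamma_p$ and $\pi\gamma_p$ extend holomorphically to $\Delta$. These conditions say that certain Laurent coefficients vanish, and those coefficients are holomorphic in $p$. So $V'$ is a closed analytic subset of $\Omega$, and it contains $M$. For $p\in V'$, the extension of $\gamma_p$ maps $\Delta-\{0\}$ to $W$, by the identity theorem.

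\begin{lem}\label{lem:local}
The germ of $V'$ at $0$ has an irreducible component $V$ that contains the germ of $M$ and satisfies $\dim V\ge dn+c$.
\end{lem}

\begin{proof}
The points $p\in M$ such that $\gamma_p(0)$ lies in the image of $P\to W$ are dense in $M$. We show that $\dim_pV'\ge dn+c$ at each of them. It then follows that, near $0$, the components of dimension $\ge dn+c$ cover $M$. Since the germ of $M$ is irreducible, one of them contains it.

\sssec*{Step 1}
A local section of $P\to W$ gives a neighbourhood $U'\subseteq U$ of $\gamma_p(0)$ and a holomorphic map $\ell:U'\times\C\to W$, polynomial of degree $\le\delta$ in the second variable, with
$$\ell(y,0)=y,\qquad\pi\ell(y,t)=\pi(y),\qquad\partial_t\ell(y,0)\ne0.$$
Choose a disc $\Delta'=\{|z|<\epsilon\}\subset\Delta$ with $\epsilon<1$ and $\gamma_p(\overline{\Delta'})\subset U'$. Let $\Lambda$ be the span of $z^{-1},\dots,z^{-c}$. For small $\beta\in\Ob(\Delta')^d$ and for $\lambda\in\Lambda$, set
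$$G(\beta,\lambda):=\ell\big(u^{-1}(uf+p+\beta),\,\lambda\big):\Delta'-\{0\}\longrightarrow W.$$
This map has a pole of order at most $\delta c=m$, while $\pi G(\beta,\lambda)$ has no pole.

\sssec*{Step 2}
The formula $\Phi(\beta,\lambda):=uG(\beta,\lambda)-uf$ defines a holomorphic map to the Banach space
$$z^{-m}\Ob(\Delta')^d=L\oplus z^n\Ob(\Delta')^d,$$
with $\Phi(0,0)=p$. Its differential at the origin is
$$(\beta,\lambda)\longmapsto\beta+\lambda\theta,\qquad\text{where }\theta:=u\big(\partial_t\ell(\gamma_p,0)\big).$$
Since $\theta(0)\neq0$, this differential is injective. Its composition with the projection to $z^n\Ob(\Delta')^d$ is surjective, with kernel of dimension $\dim L^++\dim\Lambda=dn+c$. By the implicit function theorem, $\Phi^{-1}(L)$ is a manifold of dimension $dn+c$ near the origin, and $\Phi$ immerses it in $L$.

\sssec*{Step 3}
It remains to see that the image lies in $V'$. Let $q=\Phi(\beta,\lambda)\in L$, with $(\beta,\lambda)$ small. As $q$ is close to $p$, the map $\gamma_q$ is defined on $\{\epsilon/2<|z|<2\}$. On $\{\epsilon/2<|z|<\epsilon\}$, both $\gamma_q$ and $G(\beta,\lambda)$ take values in $U$, and they have the same composition with $u$. So they agree there, and Step 1 shows that $q\in V'$.
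\end{proof}

\ssec{Gluing}

In the next lemma, all spaces are germs: $S$ and $S_x$ at $f$, and $M\subseteq V$ at $0$.

\begin{lem}\label{lem:gluing}
There exist a subgerm $E\subseteq S\times V$ cut out by
$$r\le d\big(n+(ae+1)h+g-1\big)$$
holomorphic equations, an injective holomorphic map $F:E\to S_x$, and a holomorphic map $\iota:S\to E\cap(S\times M)$ such that $F\circ\iota$ is the inclusion $S\subseteq S_x$.
\end{lem}

\begin{proof}
We perturb a map $s\in S$ on $X'$ and a map $\gamma_p$ on $\Delta$, and require the results to agree on $A$. The perturbations are parametrized by
$$\Rout:=\{v\in\Ob(X')^d: v\text{ vanishes to order }\ge ae+1\text{ along }D\},\qquad\Rin:=z^n\Ob(\Delta)^d.$$

\sssec*{Step 1: the outer maps}
Let $s\in S$ be close to $f$, and let $v\in\Rout$. In a coordinate $t$ at a point of $D$, we have $|s|=O(|t|^{-e})$ uniformly in $s$. The Schwarz lemma gives $|v|=O(\|v\|\,|t|^{ae+1})$. Thus $|v|(1+|s|)^a$ is bounded on $X'-D$ by a constant times $\|v\|$, and it tends to zero along $D$.

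For small $v$, we therefore obtain a map $\exp(v)s:X'-D\to W$. By \eqref{eq:flow}, the difference $\exp(v)s-s$ extends holomorphically to $X'$ and vanishes on $D$.

\sssec*{Step 2: the inner maps}
For $p\in V$ close to $0$, the maximum principle gives $|\gamma_p|=O(|z|^{-m})$ on $\Delta$, uniformly in $p$. Since $n=am$, for $w\in\Rin$ the function $|w|(1+|\gamma_p|)^a$ is bounded by a constant times $\|w\|$.

For small $w$, we therefore obtain a map $\exp(w)\gamma_p:\Delta-\{0\}\to W$. By \eqref{eq:flow}, it differs from $\gamma_p$ by a bounded holomorphic function. So it has a pole of order $\le m$. As $\pi$ is linear, its composition with $\pi$ has no pole.

\sssec*{Step 3: coordinates on inner maps}
On the annulus, $\exp(w)\gamma_p$ makes sense for all small $p\in L$. We obtain a holomorphic germ
$$\Theta:L\oplus\Rin\longrightarrow\Ob(A)^d,\qquad\Theta(p,w):=u(\exp(w)\gamma_p)-uf,$$
whose differential at the origin is $(p,w)\mapsto p+Jw$. This is an isomorphism onto the closed subspace $z^{-m}\Ob(\Delta)^d$. Hence $\Theta$ is injective near the origin.

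Moreover, $\Theta$ restricts to a local biholomorphism $L^+\oplus\Rin\to\Ob(\Delta)^d$. So every $s\in S$ close to $f$ can be written on $\Delta$ as
\begin{equation}\label{eq:section}
s=\exp(w_s)\gamma_{p_s},
\end{equation}
where $p_s\in M$ and $w_s\in\Rin$ depend holomorphically on $s$ and vanish for $s=f$.

\sssec*{Step 4: the matching equation}
Consider the holomorphic germ at $(f,0,0,0)$ given by
$$\Psi:\Gamma(eD)^N\times L\times\Rout\times\Rin\longrightarrow\Ob(A)^d,\qquad\Psi(s,p,v,w):=u(\exp(v)s)-u(\exp(w)\gamma_p).$$
Its partial differential in $(v,w)$ is the operator $T(v,w)=J(v-w)$.

Up to the invertible factor $J$, this is the \v Cech differential on bounded cochains for the cover $\{X',\Delta\}$ and the bundle $\mathcal L^{\oplus d}$, where $\mathcal L:=\cO(-(ae+1)D-nx)$. Since $H^0(X,\mathcal L)=0$, the operator $T$ is injective.

Suppose that a bounded function on $A$ equals $v-w$, with $v$ holomorphic on $X'$ and $w$ holomorphic on $\Delta$. Then $v$ and $w$ are automatically bounded, because $w$ is holomorphic across $|z|=1$ and $v$ is holomorphic across $|z|=2$. So the cokernel of $T$ embeds in $H^1(X,\mathcal L)^{\oplus d}$. By Riemann-Roch, its dimension $r$ satisfies the bound in the statement. In particular, the image of $T$ is closed and admits a bounded projector $\Pi$.

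By the implicit function theorem, the equation $\Pi\Psi=0$ has a unique small solution $(v,w)$ for each $(s,p)$ near $(f,0)$, and this solution is holomorphic in $(s,p)$. Substituting it in $(1-\Pi)\Psi=0$ leaves $r$ holomorphic equations on $(s,p)$. Let $E\subseteq S\times V$ be their zero locus.

\sssec*{Step 5: the maps $F$ and $\iota$}
Let $(s,p)\in E$, with $(v,w)$ as in Step 4. On $A$, the maps $\exp(v)s$ and $\exp(w)\gamma_p$ take values in $U$, so the equation $\Psi=0$ says that they agree. They glue to a map $F(s,p):\Sigma-x\to W$. By Steps 1 and 2,
\begin{equation}\label{eq:difference}
F(s,p)-s\in\Gamma(mx-D)^N.
\end{equation}
The function $\pi F(s,p)-\pi s$ is holomorphic on all of $X$ and vanishes on $D$, so it is zero. Thus $F(s,p)\in S_x$. The map $F$ is holomorphic, since this can be checked after the linear embedding $\Gamma(eD+mx)^N\hookrightarrow\Ob(A)^N$.

Suppose that $F(s,p)=F(s',p')$. By \eqref{eq:difference}, the function $s-s'$, which is regular on $\Sigma$, vanishes on $D$. Hence $s=s'$. The injectivity of $\Theta$ gives $p=p'$.

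Finally, \eqref{eq:section} says that $\Psi(s,p_s,0,w_s)=0$. By the uniqueness in Step 4, the point $\iota(s):=(s,p_s)$ lies in $E\cap(S\times M)$ and $F(\iota(s))=s$.
\end{proof}

\ssec{Proof of Proposition \ref{prop:puncture}}

By Lemmas \ref{lem:IC} and \ref{lem:local}, the map $\omega_M\to\omega_V$ factors near $0$ through some $K\in\pD^{\le-dn-c}(V)$. Let $j:E\hookrightarrow S\times V$ be the inclusion, and let $E_0:=E\cap(S\times M)$. By base change, the trace $\omega_{E_0}\to\omega_E$ is obtained by applying $j^!$ to
$$\omega_S\boxtimes\omega_M\longrightarrow\omega_S\boxtimes\omega_V.$$
So it factors through $K':=j^!(\omega_S\boxtimes K)$. By (P1), (P2) and (P4), the object $K'$ lies in perverse degrees at most
$$-dn-c+r\ \le\ -c+d\big((ae+1)h+g-1\big)\ <\ -N(eh+1)\ \le\ -\dim S.$$
Here we used \eqref{eq:constants} and the bound $\dim\Gamma(eD)\le eh+1$.

The germs $\iota$ and $F$ are injective, hence finite. Near $f$, the trace $\omega_S\to\omega_{S_x}$ is thus the composition
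$$\omega_S\longrightarrow F_*\omega_{E_0}\longrightarrow F_*K'\longrightarrow F_*\omega_E\longrightarrow\omega_{S_x}.$$
The object $F_*K'$ lies in perverse degrees $<-\dim S$, while $\omega_S$ lies in degrees $\ge-\dim S$. So the composition is zero on every $\pH^i$. \qed

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

\ssec{Sliding the puncture to infinity}

We keep the notation of Section \ref{sssec:setup} and set $\Y_e^\circ:=\Y_e\cap\Y^\circ$. By Lemma \ref{lem:formal}(a), Theorem \ref{thm:B} follows from this more precise statement.

\begin{thm}\label{thm:effective}
There is an integer $C\geq 1$ such that the map $H^i(\omega_{\Y^\circ_e})\to H^i(\omega_{\Y^\circ_{Ce}})$ is zero for all $e\ge1$ and all $i$.
\end{thm}

\begin{proof}
Fix $e$ and $i$. Let $S=\Y_e$, and let $m$ be as in \eqref{eq:constants}. We have $e+m\le Ce$ for an integer $C$ independent of $e$. So it suffices to show that $\pH^i(\omega_S)\to\pH^i(\omega_{\Y_{e+m}})$ vanishes over $\Y^\circ$.

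\sssec*{Step 1}
Since $m\ge2g$, the spaces $\Gamma(eD+mx)$, for $x\in X$, form a vector bundle on $X$. It contains the trivial bundle with fiber $\Gamma(eD)$ as a subbundle. The conditions defining $S_x$ are closed in the total space of $N$ copies of this bundle. So the $S_x$ are the fibers of a morphism of finite type $\cS\to X$, and $S\times X$ is closed in $\cS$. Let
$$\alpha:\omega_{S\times X}\longrightarrow\omega_\cS$$
be the trace.

The image of $\pH^{i-1}(\alpha)$ is a quotient of $\pH^i(\omega_S)\boxtimes\C_X[1]$. Shifted pullback of perverse sheaves along a smooth morphism with connected nonempty fibers is fully faithful, and its image is closed under subquotients \cite[Sections 4.2.5--4.2.6]{BBD}. Therefore the image of $\pH^{i-1}(\alpha)$ has the form $I\boxtimes\C_X[1]$, for a perverse sheaf $I$ on $S$.

\sssec*{Step 2}
For $x\in X$, let $\psi_x$ denote nearby cycles for $\cS\to X$ at $x$. The natural map $\psi_x(\omega_{S\times X})[-2]\to\omega_S$ of (P3) is an isomorphism. So the trace $\omega_S\to\omega_{S_x}$ factors as
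\begin{equation}\label{eq:nearby}
\omega_S\xrightarrow{\ \psi_x(\alpha)[-2]\ }\psi_x(\omega_\cS)[-2]\longrightarrow\omega_{S_x}.
\end{equation}
Since $\psi_x[-1]$ is t-exact, the image of the first arrow on $\pH^i$ is isomorphic to $I$. This holds for \emph{every} $x\in X$.

\sssec*{Step 3}
Choose an algebraic Whitney stratification of $\cS$. All but finitely many $x\in X$ are regular values of the restriction of $\cS\to X$ to each stratum. At those $x$ the vanishing cycles of $\omega_\cS$ are zero, so the second arrow of \eqref{eq:nearby} is an isomorphism.

Given $f\in\Y^\circ_e$, choose such an $x\in\Sigma$ for which $f(x)$ is a smooth point of $W$. Proposition \ref{prop:puncture} and Step 2 show that $I$ vanishes near $f$. Hence $I$ vanishes on $\Y_e^\circ$.

\sssec*{Step 4}
Now take $x\in D$. By Steps 2 and 3, the map $\pH^i(\omega_S)\to\pH^i(\omega_{S_x})$ vanishes along $\Y^\circ_e$. For this $x$, the elements of $S_x$ are regular on $\Sigma$, so that $S\subseteq S_x\subseteq\Y_{e+m}$. The theorem follows.
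\end{proof}

\ssec{Proof of Corollary \ref{cor:main}(b) and (c)}

\sssec{}
For (b), take $\Z=B'[\Sigma]$. Then $\Y^\circ=\Y=Y[\Sigma]$, and we apply Theorem \ref{thm:B} and Lemma \ref{lem:formal}(b).

\sssec{}
For (c), let $W\subseteq\mathcal W$ be the reduced closure of the generic fiber. Every section factors through $W$, so we may replace $\mathcal W$ by $W$. The variety $W$ is $\A^1$-uniruled over $B:=\Sigma$, since the dominance of the evaluation map in Section \ref{sssec:family} can be checked on the geometric generic fiber. Also, $W\to\Sigma$ is smooth over a dense open subset of $\Sigma$, so every section meets the smooth locus of $W$. Apply Theorem \ref{thm:B} with $\Z=\{\mathrm{id}_\Sigma\}$, and then Lemma \ref{lem:formal}(b). \qed

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

Theorem \ref{thm:B}, with $B$ a point, gives $(4)\Rightarrow(1)$. Lemma \ref{lem:formal}(b) gives $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ is trivial. It remains to prove $(3)\Rightarrow(4)$ and $(4)\Leftrightarrow(5)$.

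\ssec{Producing polynomial curves}

The following is an affine version of bend-and-break. It holds over an algebraically closed field $\Bbbk$ of any characteristic.

\begin{lem}\label{lem:break}
Let $Y\subseteq\A^N$ be closed, and let $Q$ be an effective divisor on a smooth projective curve $C$. Fix $b\ge1$ distinct points $x_i\in C-Q$ and points $y_i\in Y$. Suppose that infinitely many $f\in H^0(C,\cO(Q))^N$ take values in $Y$ and satisfy $f(x_i)=y_i$ for all $i$. Then there is a polynomial curve $\ell$ in $Y$, of degree $\le(\deg Q)/b$, such that $\ell(0)$ is one of the $y_i$.
\end{lem}

\begin{proof}
These maps form a closed subscheme of positive dimension in an affine space. So it has a $\Bbbk(\!(s)\!)$-point of the form $f=s^{-\nu}(\varphi+O(s))$, with $\nu>0$ and $0\ne\varphi\in H^0(C,\cO(Q))^N$. The vector $\varphi$ vanishes at each $x_i$, and a nonzero coordinate of $\varphi$ has at most $\deg Q$ zeros on $C-Q$. Hence, at some $x_i$, the vanishing order $\mu$ of $\varphi$ satisfies $1\le\mu\le(\deg Q)/b$.

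Expand $f=y_i+\sum_{j\ge1}a_j(s)z^j$ in a coordinate $z$ at $x_i$. We have $\val(a_j)\ge-\nu$ for all $j$, with equality for $j=\mu$. So the maximum
$$\tau:=\max_{j\geq 1}\frac{-\val(a_j)}{j}\ \ge\ \frac\nu\mu$$
is attained, and only at indices $j\le\mu$. Substitute $z=s^\tau t$, after adjoining a root of $s$. The resulting power series in $t$ has integral coefficients and satisfies the equations of $Y$. Its reduction at $s=0$ is a non-constant polynomial of degree $\le\mu$ with constant term $y_i$.
\end{proof}

\begin{prop}\label{prop:component}
If an affine variety $Y$ is not $\A^1$-uniruled, then the constant maps form an irreducible component of $Y[\Sigma]_e$ for every $e$.
\end{prop}

\begin{proof}
Otherwise $Y$ is contained in an irreducible closed subset $T\subseteq Y[\Sigma]_e$ with $\dim T>\dim Y$. Evaluation at a point of $\Sigma$ maps $T$ onto $Y$, and all its fibers have positive dimension. By Lemma \ref{lem:break} with $b=1$, every point of $Y$ lies on a polynomial curve of degree $\le eh$. This is a contradiction.
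\end{proof}

\sssec{}
Together with Lemma \ref{lem:formal}(c), the proposition gives $(3)\Rightarrow(4)$. It also gives the ``if'' part of Corollary \ref{cor:main}(a): apply Lemma \ref{lem:formal}(c) to the smooth locus of $Y$ inside $Y[\Sigma]-Y^\sing[\Sigma]$. The ``only if'' part is Theorem \ref{thm:B} with $B$ a point.

\ssec{The logarithmic Kodaira dimension}

Let $Y\subseteq\A^N$ be smooth of dimension $d$. By resolving the closure of $Y$ in $\PP^N$, we obtain a smooth projective compactification $\overline Y$ whose boundary $\partial=\partial_1+\dots+\partial_l$ has simple normal crossings. Let $H$ be the pullback of the hyperplane at infinity. Its support is $\partial$. Recall that $\overline\kappa(Y)$ is the Iitaka dimension of $K_{\overline Y}+\partial$.

\sssec{Proof of $(4)\Rightarrow(5)$}
Take $P$ as in Section \ref{sssec:family} and $\ell\in P$. Choose a smooth locally closed hypersurface $P'\subset P$ through $\ell$ whose tangent space maps to a complement of $\ell'(0)$. Then $P'\times\A^1\to Y$ is dominant and generically finite. Logarithmic pluricanonical forms pull back injectively along such a map, and $P'\times\A^1$ has no nonzero ones.

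\sssec{Proof of $(5)\Rightarrow(4)$}
For an affine variety, pseudo-effectivity of $K_{\overline Y}+\partial$ implies $\overline\kappa(Y)\ge0$. This consequence of \cite{BCHM} was observed by Gongyo, see \cite[Proposition 4.1]{Fu} and its proof. So $K_{\overline Y}+\partial$ is not pseudo-effective. By \cite[Theorem 0.2]{BDPP}, it has negative degree $-\nu$ on the members of some covering family of irreducible curves. Let $\mu$ be their $H$-degree, and set $\delta:=d\mu$.

Suppose that $Y$ is not $\A^1$-uniruled. Then there is a nonzero $\chi\in\cO(Y)$ with the following property:
\begin{equation}\label{eq:chi}
\chi(\ell(0))=0\quad\text{for every polynomial curve $\ell$ in $Y$ of degree $\le\delta$}.
\end{equation}
Let $f:C\to\overline Y$ be the normalization of a member of the family that meets $Y-\{\chi=0\}$, and let $g_C$ be the genus of $C$. Spread out these data over a finitely generated subring of $\C$, and pass to the geometric fiber over a general closed point. Property \eqref{eq:chi} persists, since it asserts that a scheme of finite type is empty.

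We are now in positive characteristic. Compose $f$ with a Frobenius morphism of large degree $q$, to get $f_q:C_q\to\overline Y$. The curve $C_q$ still has genus $g_C$. Choose
$$b:=\lfloor(q\nu-1)/d\rfloor+1-g_C$$
distinct points $x_i\in C_q$ whose images lie in $Y-\{\chi=0\}$.

The divisors $\partial_j$ define a smooth morphism $\overline Y\to[\A^l/\Gm^l]$ with relative tangent bundle $T_{\overline Y}(-\log\partial)$. The sections of its base change to $C_q$ are the maps $f'$ with $f'^*\partial_j=f_q^*\partial_j$ for all $j$. By the usual deformation estimate (compare \cite[Section 5]{KM}), those which agree with $f_q$ at the $x_i$ form a scheme whose dimension at $f_q$ is at least the Euler characteristic of $f_q^*T_{\overline Y}(-\log\partial)(-\sum_i x_i)$. This number is
$$q\nu+d(1-g_C-b)\ \ge\ 1.$$

All these maps lie in $H^0(C_q,\cO(f_q^*H))^N$. Lemma \ref{lem:break} gives a polynomial curve $\ell$ of degree $\le q\mu/b$ with $\ell(0)=f_q(x_i)$ for some $i$. As $q\to\infty$, the bound $q\mu/b$ tends to $d\mu/\nu\le\delta$. Degrees are integers, so $\ell$ has degree $\le\delta$ for large $q$. This contradicts \eqref{eq:chi} and completes the proof of Theorem \ref{thm:A}. \qed

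\section{Proof of Theorem \ref{thm:C}}\label{sec:C}

\ssec{A class at the vertex}

\sssec{}
The cone $Y$ is covered by the lines through its vertex, so it is $\A^1$-uniruled. Let $b:=\dim Z$ and $Q_e:=Y[\Sigma]_e-\{0\}$. Since $Y[\Sigma]_e$ is a closed cone in a vector space and $b>0$, we have isomorphisms
$$\HBM_{2b+1}(Y[\Sigma]_e)\simeq H_{2b}(Q_e),$$
compatible with the inclusions as $e$ grows. It suffices to find compatible nonzero classes on the right for all large $e$.

\sssec{}
A point of $Q_e$ defines a map $X\to Z$. Let $Q_e^0\subseteq Q_e$ be the locus where this map is constant, and let $\rho:Q_e^0\to Z$ record its value. The set $Q^0_e$ is the punctured cone over the Segre embedding of $Z\times\PP(\Gamma(eD))$. So it is closed in $Q_e$, and $\rho$ is a fiber bundle with fiber $\Gamma(eD)-\{0\}$.

For large $e$, the map $\rho$ is therefore an isomorphism on $H_{2b}$. The fundamental class of $Z$ gives compatible classes $\beta_e\in H_{2b}(Q_e^0)$. We show that they remain nonzero in $Q_e$.

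\ssec{Non-vanishing of the class}

\sssec{}
Let $Q'_e$ be the closure of $Q_e-Q_e^0$ in $Q_e$, and let $R:=\rho(Q_e^0\cap Q_e')$. The set $R$ is closed in $Z$, because $Q_e/\Gm$ is projective. We claim that every $\zeta\in R$ lies on a rational curve.

Choose a map from a smooth pointed curve $(T,t_0)$ to $Q_e$ that sends $t_0$ into $\rho^{-1}(\zeta)$ and a general point outside $Q_e^0$. It defines a rational map $T\times X\dashrightarrow Z$, which is non-constant on a general fiber and generically equal to $\zeta$ on $\{t_0\}\times X$. Resolve it by blowing up points.

The resulting fiber over $t_0$ is connected and has positive degree in $Z$. One of its components is contracted to $\zeta$, and all the others are rational. This proves the claim. Since $Z$ is not uniruled and $\C$ is uncountable, we conclude that $R\neq Z$.

\sssec{}
Choose a closed ball in $Z-R$, and let $Z\to S^{2b}$ be the map to the sphere that collapses the complement of its interior. Its composition with $\rho$ sends $Q_e^0\cap Q'_e$ to the base point. So it extends to a continuous map $Q_e\to S^{2b}$ that is constant on $Q_e'$. This map sends $\beta_e$ to a generator of $H_{2b}(S^{2b})$. Hence $\beta_e\ne0$ in $H_{2b}(Q_e)$. \qed

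\begin{thebibliography}{BBFGK}

\bibitem[BBFGK]{BBFGK} G. Barthel, J.-P. Brasselet, K.-H. Fieseler, O. Gabber, L. Kaup, Rel\`evement de cycles alg\'ebriques et homomorphismes associ\'es en homologie d'intersection. Ann. of Math. 141 (1995), 147--179.

\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein, P. Deligne, Faisceaux pervers. Ast\'erisque 100 (1982).

\bibitem[Be]{Be} D. Beraldo, Tempered D-modules and Borel-Moore homology vanishing. arXiv:1904.10903.

\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. Hacon, J. McKernan, Existence of minimal models for varieties of log general type. J. Amer. Math. Soc. 23 (2010), 405--468.

\bibitem[BDPP]{BDPP} S. Boucksom, J.-P. Demailly, M. P\u aun, T. Peternell, The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension. J. Algebraic Geom. 22 (2013), 201--248.

\bibitem[CT]{CT} J.-C. Chen, H.-H. Tseng, On rational curves relative to a divisor. arXiv:2611.05809.

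\bibitem[CZ]{CZ} Q. Chen, Y. Zhu, Strong approximation over function fields. arXiv:1510.04647.

\bibitem[Dr]{Dr} V. Drinfeld, On the Grinberg-Kazhdan formal arc theorem. arXiv:math/0203263.

\bibitem[FR]{FR} J. F\ae rgeman, S. Raskin, Non-vanishing of geometric Whittaker coefficients for reductive groups. arXiv:2207.02955.

\bibitem[Fu]{Fu} O. Fujino, On subadditivity of the logarithmic Kodaira dimension. arXiv:1406.2759.

\bibitem[GR]{GR} D. Gaitsgory, N. Rozenblyum, Crystals and D-modules. Pure Appl. Math. Q. 10 (2014), 57--154.

\bibitem[GK]{GK} M. Grinberg, D. Kazhdan, Versal deformations of formal arcs. Geom. Funct. Anal. 10 (2000), 543--555.

\bibitem[KS]{KS} M. Kashiwara, P. Schapira, Sheaves on manifolds. Springer, 1990.

\bibitem[KM]{KM} S. Keel, J. McKernan, Rational curves on quasi-projective surfaces. Mem. Amer. Math. Soc. 140 (1999), no. 669.

\bibitem[Ko]{Ko} J. Koll\'ar, Singularities of the minimal model program. Cambridge University Press, 2013.

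\bibitem[KMM]{KMM} J. Koll\'ar, Y. Miyaoka, S. Mori, Rationally connected varieties. J. Algebraic Geom. 1 (1992), 429--448.

\bibitem[MM]{MM} Y. Miyaoka, S. Mori, A numerical criterion for uniruledness. Ann. of Math. 124 (1986), 65--69.

\bibitem[Sa]{Sa} M. Saito, Modules de Hodge polarisables. Publ. Res. Inst. Math. Sci. 24 (1988), 849--995.

\bibitem[We]{We} A. Weber, A morphism of intersection homology induced by an algebraic map. Proc. Amer. Math. Soc. 127 (1999), 3513--3516.

\end{thebibliography}

\end{document}
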